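\documentclass[aps,prl,twocolumn,10pt]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ket[1]{|{#1}\rangle}
\newcommand\bra[1]{\langle{#1}|}
\newcommand\eq[1]{(\ref{#1})}
\newcommand\half{\tfrac12}

\begin{document}

\title{Axioms for Contextual Entropy and Optimal Reconstruction of Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The contextual entropy of a quantum state records the Shannon entropy of every projective measurement. Constantin and D\"oring showed that it determines the state in finite dimension $n\geq3$, and asked which functions arise in this way. We answer this question. For $n\geq4$, a function on measurement contexts is a contextual entropy if and only if it is non-zero, has the branching property, and is classical on each context with at most four outcomes. For $n=3$ this is false, and we give two further axioms that complete the list. The characterisation extends to density operators in infinite dimensions and to all states on von Neumann algebras without type I summand. We also reconstruct any state from $n^2-1$ values of its contextual entropy, and prove that no algorithm can use fewer.
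\end{abstract}

\maketitle

\section{Introduction}

Entropy is the basic measure of uncertainty in both classical and quantum information theory. A single entropy says little about the state from which it was computed. A quantum system, however, can be measured in many incompatible ways, and each measurement has a Shannon entropy of its own. Constantin and D\"oring \cite{CD12} collected these numbers into one function, the \emph{contextual entropy}, and proved that it determines the state of an $n$-level system if $n\geq3$. The construction was developed further in \cite{Con15,CD20}.

Their theorem leaves two questions. First, it applies only to a function that is already known to come from a state. An axiomatic description of these functions is posed as an open problem in \cite{CD12} and again in \cite{CD20}, and we know of no earlier solution. Secondly, their algorithm begins by minimising the entropy over all orthonormal bases, so it gives no bound on the number of values needed.

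In this article we settle both questions. We show that exactly $n^2-1$ values are needed. We then characterise contextual entropies in every dimension $n\geq3$ and for infinite systems. For $n\geq4$ this weakens the hypothesis of Gleason's theorem \cite{Gle57}: it is enough that entropies, rather than probabilities, do not depend on the context.

\section{Definition of contextual entropy}

Let $\cH$ be a separable complex Hilbert space of dimension $n\geq3$, possibly infinite. We identify projections with their ranges and write $P^\perp=1-P$. Projections of rank $1$ are called \emph{rays} and are denoted by lower-case letters. Those of rank $2$ are called \emph{planes}.

A \emph{context} is a finite unordered family $C=(P_1,\ldots,P_k)$ of mutually orthogonal projections with sum $1$. Zero projections may be listed; they are ignored and always have probability $0$. We write $C'\leq C$ if $C'$ arises from $C$ by merging outcomes. A probability distribution $p$ on $C$ assigns a probability $p(P)$ to every sum $P$ of outcomes, and so restricts to each $C'\leq C$. The contextual entropy of a density operator $\rho$ is \cite{CD12}
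\[
E_\rho(C)=H(\tr\rho P_1,\ldots,\tr\rho P_k),
\]
where $H(p)=-\sum_ip_i\ln p_i$.

Let $[t]$ denote the distance from $t$ to the nearest integer. The binary entropy $h(t)=H(t,1-t)$ satisfies $h(t)=h([t])$ and is strictly increasing on $[0,\half]$. Knowing $E_\rho(P,P^\perp)$ is therefore the same as knowing $[\tr\rho P]$.

We will use Gleason's theorem \cite{Gle57}: in dimension at least $3$, a non-negative function on rays that sums to $1$ over every orthonormal basis has the form $x\mapsto\tr\sigma x$ for a density operator $\sigma$. Hence every countably additive probability measure on projections has the form $P\mapsto\tr\sigma P$.

\section{Properties of contextual entropy}

We list the properties that will serve as axioms, and then derive some consequences of them.

\textbf{The axioms.} Every contextual entropy $F$ satisfies the following.

\textbf{(A1)} \emph{Branching.} The entropy gained by splitting an outcome does not depend on how the other outcomes are resolved: with $S=P_1+P_2$,
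\begin{multline*}
F(P_1,\ldots,P_k)-F(S,P_3,\ldots,P_k)\\
=F(P_1,P_2,S^\perp)-F(S,S^\perp).
\end{multline*}

\textbf{(A2)} \emph{Local classicality.} Every context $C$ with at most four outcomes has a \emph{model}, that is, a probability distribution $p$ on $C$ with $F(C')=H(p|_{C'})$ for all $C'\leq C$.

\textbf{(A3)} \emph{Non-triviality.} $F$ is not identically zero.

Branching is familiar from the theory of information measures \cite{AD75}. In (A2), models need not be unique, and the models of different contexts are \emph{not} required to agree on common outcomes. In infinite dimensions, $E_\rho$ also satisfies

\textbf{(N)} \emph{Normality.} $F(P_j,P_j^\perp)\to0$ whenever the projections $P_j$ decrease to $0$.

For the rest of this section, $F$ is any real function on contexts that satisfies (A1)--(A3).

\textbf{Certain and uncertain projections.} Define $c(P)\in[0,\half]$ by $h(c(P))=F(P,P^\perp)$. Every model satisfies
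\begin{equation}\label{model}
[p(P)]=c(P)
\end{equation}
for all sums $P$ of outcomes. Since at most one outcome has probability above $\half$, this leaves at most five candidates for a model, so (A2) is a finite test on each context. A model restricts to a model of every coarser context. Also $c(P^\perp)=c(P)$, and $c(P+Q)\leq c(P)+c(Q)$ for orthogonal $P,Q$. We call $P$ \emph{certain} if $c(P)=0$, and \emph{uncertain} otherwise.

\textbf{Three outcomes.} Call a context \emph{rigid} if it has three outcomes, all uncertain. \emph{A rigid context carries only one distribution satisfying \eq{model}.} Indeed, put $c_i=c(P_i)$, so that $p_i\geq c_i$. If $\sum_ic_i=1$, then $p_i=c_i$. Otherwise exactly one $p_j$ exceeds $\half$. Then $c_j=1-p_j$ is the sum of the other two $c_i$, so $j$ is the index of the strictly largest $c_i$, and $p$ is determined.

In a non-rigid context with three outcomes, \eq{model} forces $p$ to be a permutation of $(\gamma,1-\gamma,0)$ with $\gamma=\max_ic_i$. So $c$ determines $F$ on all contexts with at most three outcomes, and then on all contexts by (A1) and induction. In particular, some projection is uncertain, by (A3). Moreover, $F=E_\rho$ as soon as
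\begin{equation}\label{goal}
c(P)=[\tr\rho P]\quad\text{for all }P.
\end{equation}

\textbf{Conditional probabilities.} Let $E$ be uncertain. For $Q\leq E$, take a model $p$ of $(Q,E-Q,E^\perp)$. Then $0<p(E)<1$, and we put
\[
\nu_E(Q)=p(Q)/p(E).
\]
This does not depend on the model. It is $0$ if $Q$ is certain, it is $1$ if $E-Q$ is certain, and otherwise the context is rigid. For orthogonal $Q,Q'\leq E$, a model of $(Q,Q',E-Q-Q',E^\perp)$ shows that $\nu_E(Q+Q')=\nu_E(Q)+\nu_E(Q')$. Thus $\nu_E$ is a finitely additive probability measure on the subprojections of $E$, and
\begin{equation}\label{null}
c(Q)\leq\nu_E(Q),\qquad \nu_E(Q)=0\iff c(Q)=0.
\end{equation}

If (N) holds, $\nu_E$ is countably additive. To see this, let $Q_j\leq E$ decrease to $0$. In any model, $p(Q_j)\leq p(E)\leq1-c(E)$. As $c(Q_j)\to0$, we get $p(Q_j)=c(Q_j)$ for large $j$, so $\nu_E(Q_j)\leq c(Q_j)/c(E)\to0$. By (N) and subadditivity of $c$, every uncertain projection also contains an uncertain ray. In finite dimensions (N) is automatic.

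\section{Reconstruction of quantum states}

In this section $n$ is finite and $N=n^2-1$. An \emph{algorithm} is any deterministic rule that chooses each context from the values obtained so far.

\textbf{Theorem 1.} \emph{For $n\geq3$, every state $\rho$ can be reconstructed from $n^2-1$ values of $E_\rho$, all on contexts with two outcomes. No algorithm reconstructs every state from fewer values, whatever contexts it uses.}

\textbf{The algorithm.} Fix a unit vector $\ket0$, and let
\[
Y=(n+1)\ket0\bra0-1,\qquad\tr Y=1.
\]
The Hermitian matrices $X$ with $\tr XY=0$ form a real vector space $L$ of dimension $N$. Let $\mathcal S$ be the set of rays in $L$. These are spanned by the vectors $\xi_v=\ket0+\sqrt n\,\ket v$, where $\ket v$ is a unit vector orthogonal to $\ket0$.

\emph{Every non-empty open subset of $\mathcal S$ spans $L$.} For suppose that $X$ is Hermitian and $\bra{\xi_v}X\ket{\xi_v}$ vanishes on such a subset. By real analyticity it vanishes on the whole connected sphere of vectors $\ket v$. Comparing $v$ with $-v$ gives $\bra0X\ket v=0$ and $\bra vX\ket v=-\bra0X\ket0/n$ for all $v$. So $X$ is a multiple of $Y$.

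\textbf{Step 1.} Choose a basis $x_1,\ldots,x_N\in\mathcal S$ of $L$. Read off $c_i=[\tr\rho x_i]$ from $E_\rho(x_i,x_i^\perp)$ for $i=1,2,\ldots$, stopping at the first $k$ with $c_k<\half$. If there is none, go to Step 3.

\textbf{Step 2.} Replace $x_{k+1},\ldots,x_N$ by rays in $\mathcal S$ with $\|x_i-x_k\|<\half-c_k$, such that $x_1,\ldots,x_N$ is still a basis of $L$. Read off the remaining $c_i$. The probabilities of $x_k,\ldots,x_N$ all lie on the same side of $\half$, and the earlier ones equal $\half$. Hence either $\tr\rho x_i=c_i$ for all $i$, or $\tr\rho x_i=1-c_i$ for all $i$.

\textbf{Step 3.} Since $1\notin L$, there is a unique Hermitian $A$ with $\tr A=1$ and $\tr Ax_i=c_i$ for all $i$. The unique solution with $1-c_i$ in place of $c_i$ is
\[
A'=1-A-(n-2)Y.
\]
So $\rho$ is $A$ or $A'$. But $\bra0A+A'\ket0=1-n(n-2)<0$. Therefore $\rho=A$ if $\bra0A\ket0\geq0$, and $\rho=A'$ otherwise.

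\textbf{Optimality.} The states of full rank form a manifold $M_0$ of dimension $N$, on which each $\rho\mapsto E_\rho(C)$ is smooth. Suppose that the first $j$ values seen by an algorithm are constant on a connected submanifold $M_j$ of dimension at least $N-j$. The next context is then the same for all states in $M_j$. If its entropy is constant on $M_j$, put $M_{j+1}=M_j$. Otherwise its differential on $M_j$ is non-zero at some point, and we let $M_{j+1}$ be a small connected piece of the level set through that point. After $N-1$ steps, a whole curve of states still gives the same values. This proves Theorem 1.

\textbf{Fixed contexts.} If the contexts are chosen in advance, \emph{at least $n^2$ are needed, and $n^2+1$ suffice when $n\geq160$.}

Suppose that $N$ fixed contexts determine the state. Their entropies give a continuous injection $M_0\to\mathbb R^N$, which is open by invariance of domain. This is impossible, because the entropy of $(P_1,\ldots,P_k)$ attains its maximum on $M_0$, at $\sum_iP_i/(k\tr P_i)$.

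For the upper bound, a uniformly random ray $x$ has $\tr xy\geq\frac1{16}$ with probability $(15/16)^{n-1}$, for any fixed ray $y$. If $n\geq160$, then $n^2(15/16)^{n-1}<1$. So we can successively choose rays $x_1,\ldots,x_{N+2}$ with $\tr x_ix_j<\frac1{16}$ for $i\neq j$. After a small perturbation, any $N$ of them together with $1$ span the Hermitian matrices.

Let $\rho\neq\rho'$ have equal entropies on all $(x_i,x_i^\perp)$. As in real phase retrieval \cite{BCE06,GSWX16}, each $i$ satisfies $\tr(\rho-\rho')x_i=0$ or $\tr(\rho+\rho')x_i=1$. The first equation holds at most $N-1$ times, so the second holds for three indices $i,j,k$. But the Gram matrix of these three rays has off-diagonal entries of modulus below $\frac14$. Hence $\|x_i+x_j+x_k\|<\frac32$ and $\tr(\rho+\rho')(x_i+x_j+x_k)<3$, a contradiction.

\section{Characterisation of contextual entropy}

We now drop the assumption that the given function comes from a state. In dimension $3$ we need two more properties.

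\textbf{(Q1)} $F(x,x^\perp)$ is continuous in the ray $x$.

\textbf{(Q2)} If $F(x,x^\perp)=F(y,y^\perp)=0$ for two rays $x,y$, then $F(P,P^\perp)=0$ for their span $P=x\vee y$.

The second is an entropic form of the Jauch--Piron condition \cite{JP63}. It holds for $E_\rho$, because either one of the two rays has probability $1$, or both lie in the kernel of $\rho$.

\textbf{Theorem 2.} \emph{A real function $F$ on contexts is the contextual entropy of a density operator if and only if it satisfies}

(a) (A1)--(A3), \emph{when $4\leq n<\infty$;}

(b) (A1)--(A3) \emph{and} (N), \emph{when $n=\infty$;}

(c) (A1)--(A3), (Q1) \emph{and} (Q2), \emph{when $n=3$.}

\noindent\emph{The density operator is unique.}

We have seen that the conditions are necessary. If $E_\rho=E_{\rho'}$, then $\bra\xi\rho-\rho'\ket\xi\,\bra\xi1-\rho-\rho'\ket\xi=0$ for all $\xi$. The zero set of a non-zero Hermitian form is nowhere dense, so one factor vanishes identically. Taking traces excludes the second, which gives uniqueness. It remains to find $\rho$ satisfying \eq{goal}. Let $U$ be the set of uncertain rays, which is non-empty.

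\textbf{Dimension at least four.} We prove (a) and (b) together. For $x\in U$, Gleason's theorem represents $\nu_{x^\perp}$ by a density operator $\sigma_x$ on $x^\perp$. Write $\sigma_x(y)=\tr\sigma_xy$. A ray $y\perp x$ is a \emph{partner} of $x$ if $0<\sigma_x(y)<1$. Equivalently, the context $(x,y,(x+y)^\perp)$ is rigid, so the relation is symmetric. The partners of $x$ are dense among the rays in $x^\perp$.

\textbf{Step 1.} \emph{The probability $p_y$ of $x$ in the model of $(x,y,(x+y)^\perp)$ is the same for all partners $y$.}

Let $y\neq y'$ be partners. If they are orthogonal, a model of $(x,y,y',(x+y+y')^\perp)$ restricts to both rigid contexts, so $p_y=p_{y'}$.

Next, suppose that the range of $\sigma_x$ is not contained in $y\vee y'$. Then some ray $y''$ orthogonal to $x,y,y'$ has $\sigma_x(y'')>0$. It is a partner, since $\sigma_x(y'')\leq1-\sigma_x(y)$. So $p_y=p_{y''}=p_{y'}$.

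Finally, suppose that the range lies in $y\vee y'$. As $\dim x^\perp\geq3$, there is a partner $y''$ outside this plane. The planes $y\vee y''$ and $y\vee y'$ meet only in $y$, and $\sigma_x\neq y$. So the range is not contained in $y\vee y''$, and likewise not in $y'\vee y''$. The previous case gives $p_y=p_{y''}=p_{y'}$.

Call the common value $\mu(x)$. It lies in $(0,1)$. For certain rays we provisionally put $\mu=0$.

\textbf{Step 2.} \emph{For $x\in U$ and every ray $y\perp x$,}
\begin{equation}\label{chart}
\mu(y)=(1-\mu(x))\,\sigma_x(y).
\end{equation}

If $\sigma_x(y)=0$, both sides vanish by \eq{null}. If $y$ is a partner, we read \eq{chart} off the unique model. There remains the case $\sigma_x=y$. Then $y\in U$ and $(x+y)^\perp$ is certain, so $\sigma_y=x$.

Choose orthogonal rays $w,z\leq(x+y)^\perp$. Write $x+w=x_++x_-$ with rays $x_\pm$ such that $\tr xx_\pm=\half$, and choose a ray $y_+\leq y+z$ with $\tr yy_+=\half$. Then $y_+$ is a partner of $x$. The rays $x_\pm$ are partners of $y$, so $\mu(x_\pm)=\half(1-\mu(y))$.

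Put $R=(x+w+y_+)^\perp$. A model of $(x,w,y_+,R)$ gives $x,w,y_+$ the probabilities $\mu(x)$, $0$ and $\half(1-\mu(x))$. Hence $(x+w,y_+,R)$ is rigid, and its model gives $x+w$ the probability $\mu(x)$. A model $p$ of $(x_+,x_-,y_+,R)$ must therefore have $p(x_+)+p(x_-)=\mu(x)$. On the other hand, $(x_+,x_-,(x+w)^\perp)$ is rigid too, so $p(x_\pm)=\mu(x_\pm)$. Thus $\mu(x)=1-\mu(y)$, which is \eq{chart}.

\textbf{Step 3.} \emph{There is a density operator $\rho$ with $\tr\rho u=\mu(u)$ for all $u\in U$.}

Call a plane \emph{regular} if it is orthogonal to some ray in $U$. By \eq{chart}, $\mu$ is given on a regular plane by an operator between $0$ and $1$, so $|\mu(y)-\mu(y')|\leq\|y-y'\|$ there.

For $u\in U$ and a ray $z\perp u$, the plane $u+z$ is regular unless $\sigma_u=z$, by \eq{null}. So all planes through $u$ are regular, with at most one exception. On each regular plane through $u$, $\mu$ is a non-zero positive form, and vanishes on at most one ray. Hence $U$ is dense among all rays.

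Given $u,u'\in U$, choose a ray $y$ arbitrarily close to $u'$ and outside their two exceptional planes. Then $|\mu(u)-\mu(u')|\leq\|u-y\|+\|y-u'\|$. So $\mu|_U$ is Lipschitz, and extends to a continuous function $m$ on all rays. For $w\in U$, the uncertain rays are dense in $w^\perp$, and so
\begin{equation}\label{chart2}
m(y)=(1-\mu(w))\,\sigma_w(y)\quad\text{for all rays }y\perp w.
\end{equation}

The function $q(\xi)=\|\xi\|^2m(\mathbb C\xi)$, with $q(0)=0$, is continuous on $\cH$. By \eq{chart2} it obeys the parallelogram law on each $w^\perp$ with $w\in U$. Given two vectors, choose $w_j\in U$ converging to a ray orthogonal to both, project the vectors onto $w_j^\perp$, and pass to the limit. This shows that $q$ obeys the parallelogram law everywhere. By the Jordan--von Neumann argument \cite{JvN35}, $q(\xi)=\bra\xi\rho\ket\xi$ for an operator $0\leq\rho\leq1$. Computing the trace in a basis that contains some $w\in U$ gives $\tr\rho=1$, by \eq{chart2}.

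\textbf{Step 4.} \emph{This $\rho$ satisfies \eq{goal}.}

Suppose first that $P\perp w$ for some $w\in U$, and put $\nu=\nu_{w^\perp}(P)$. By \eq{chart2}, $\tr\rho P=(1-\mu(w))\nu$. If $\nu=0$, then $c(P)=0$, and if $\nu=1$, then $c(P)=c(w)=[1-\mu(w)]$, as required. Otherwise $P$ contains a partner $y$ of $w$. A model of $(w,y,P-y,(w+P)^\perp)$ then has $p(w)=\mu(w)$, hence $p(P)=\tr\rho P$, and \eq{model} applies. Passing to $P^\perp$ covers the case $P\geq w$.

Now suppose that neither $P$ nor $P^\perp$ contains an uncertain ray. Then $c(P)=0$, and we need $\tr\rho P\in\{0,1\}$. It suffices to show that $m(x)\in\{0,1\}$ for every certain ray $x$. If $x$ is orthogonal to a ray in $U$, then $m(x)=0$ by \eq{null} and \eq{chart2}. If not, all rays in $x^\perp$ are certain. For the same reason, $x^\perp\cap w^\perp$ then lies in the kernel of $\rho$ for every $w\in U$. Since $U$ is dense, these subspaces include two distinct hyperplanes of $x^\perp$. So $\rho$ vanishes on $x^\perp$, and $m(x)=1$. This proves (a) and (b).

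\textbf{Dimension three.} By (Q1), $c$ is continuous and $U$ is open. By (Q2), the plane $x^\perp$ contains at most one certain ray if $x\in U$. So all but at most two points $y$ of its Bloch sphere give rigid contexts $(x,y,(x+y)^\perp)$, and these points form a connected set.

The model of a rigid context depends continuously on the context, since it is unique and \eq{model} passes to limits. The probability of $x$ can only be $c(x)$ or $1-c(x)$, so it does not depend on $y$. Call it $\mu(x)$. Then $\mu$ is continuous on $U$ and sums to $1$ on every rigid basis.

All planes through $u\in U$, with at most one exception, have the form $w^\perp$ with $w\in U$. Each of these contains at most one certain ray, so $U$ is dense. Moreover, $U\cap B$ is connected for every open ball $B$ of rays. Indeed, given $u,u'\in U\cap B$, take a third ray $u''\in U\cap B$ outside their exceptional planes. The planes $u\vee u''$ and $u'\vee u''$ meet $B$ in open caps of their Bloch spheres, and these stay connected when a point is removed.

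If $x$ is certain and $B$ is a small ball around $x$, then $c<\frac14$ on $B$. So $\mu$ stays on one side of $\half$ on $U\cap B$, and tends to $0$ or $1$ at $x$. Hence $\mu$ extends to a continuous function $m$ on all rays, with $[m]=c$. Rigid bases are dense among all bases: move the first ray into $U$, and then adjust the other two. So $m$ sums to $1$ on every basis, and Gleason's theorem gives $m(x)=\tr\rho x$. This proves \eq{goal}, and hence (c).

\textbf{Sharpness.} In dimension $3$, (A1) is empty and (A2) has many solutions. Let $t$ be any real function on rays whose sum over every basis is an integer. On a basis, the fractional parts of $t$ add up to $0$, $1$ or $2$. As a model we take, respectively, a deterministic distribution, the fractional parts, or one minus the fractional parts. This defines an $F$ satisfying (A2), with $c=[t]$. Now fix a traceless Hermitian $A$ with $0<\|A\|<\frac13$.

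The choice $t(x)=\tr Ax$ satisfies (A3) and (Q1). It does not come from a state, since every state has a ray of probability $\frac13$. So (Q2) cannot be omitted.

Next, let $\varphi:\mathbb R\to\mathbb R$ be injective and $\mathbb Q$-linear, with $\varphi(\mathbb R)\cap\mathbb Q=\{0\}$. Such maps are obtained from a Hamel basis, as in the standard construction of unbounded frame functions \cite{Dvu93}. For $t(x)=\frac13+\varphi(\tr Ax)$ no ray is certain, so (A3) and (Q2) hold. On rays, $c$ takes irrational values and exactly one rational value, so it is not continuous. Thus (Q1) cannot be omitted either.

Finally, `four' in (A2) cannot in general be lowered to `three'. For even $n\geq4$, let $F(C)$ be $\half\ln2$ times the number of outcomes of odd rank. Then (A1) and (A3) hold. A context with three outcomes has either two outcomes of odd rank and the model $(\half,\half,0)$, or none and a deterministic model. But no state gives every ray probability $\half$.

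\section{States on von Neumann algebras}

Contexts, contextual entropy and the axioms (A1)--(A3) make sense for the projections of any von Neumann algebra. The construction of $c$ and $\nu_E$ is unchanged.

\textbf{Theorem 3.} \emph{Let $\cM$ be a von Neumann algebra with no direct summand of type I. A real function on its contexts is the contextual entropy of a state of $\cM$, not necessarily normal, if and only if it satisfies} (A1)--(A3). \emph{The state is unique.}

We use two known facts. Every projection in $\cM$ is the sum of two equivalent orthogonal projections \cite[Sec.~6.5]{KR86}. And every finitely additive probability measure on the projections of a von Neumann algebra without type I$_2$ summand extends to a state \cite{Chr82,Yea83,BW92}.

By the first fact, each non-zero corner $E\cM E$ contains a unital copy of the $2\times2$ matrices, so each of its states takes the value $\half$ on some projection. This shows that (A3) is necessary; (A1) and (A2) are clear.

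Conversely, assume the axioms. By the second fact, each $\nu_E$ extends to a state of $E\cM E$. So every uncertain projection is a sum of two uncertain ones. Call a projection \emph{silent} if all its subprojections are certain.

\textbf{Step 1.} \emph{The sum of two orthogonal silent projections $P,Q$ is silent.}

Suppose that $G\leq P+Q$ is uncertain, and write $l(X)$ for the range projection of $X$. We first find an uncertain $E\leq G$ such that $e=l(PE)$ and $f=l(QE)$ are equivalent to subprojections of $P-e$ and $Q-f$, respectively.

Partition $[0,1]$ into $\{0\}$, $\{1\}$ and countably many intervals bounded away from $0$ and $1$. Let $G=\sum_kG_k$ be the corresponding spectral decomposition of $GPG$ in $G\cM G$. Each $PG_k$ is either zero or bounded below on $G_k$, and the ranges of the $PG_k$ are mutually orthogonal. The same holds for $Q$, since $GQG=G-GPG$. Write $G_k=G_k'+G_k''$ with $G_k'\sim G_k''$. By subadditivity, one of $\sum_kG_k'$ and $\sum_kG_k''$ is uncertain, say $E=\sum_kG_k'$.

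If $PG_k\neq0$, put $D_k=l(PG_k)-l(PG_k')$. The operator $D_kPG_k''$ is injective on $G_k''$ and has range projection $D_k$. Polar decomposition therefore gives $l(PG_k')\sim G_k'\sim G_k''\sim D_k$. Summing over $k$, we get $e\sim\sum_kD_k\leq P-e$. The argument for $f$ is the same.

The projection $Z=e+f$ is certain and contains $E$. Adding the two equivalences gives a partial isometry $W\in\cM$ that commutes with $P$ and $Q$, with $W^*W=Z$ and $ZW=0$. For small $s>0$ put
\[
V=Z\cos s+W\sin s,\qquad V'=W\cos s-Z\sin s.
\]
These are partial isometries with initial projection $Z$ and orthogonal ranges. The projection $VV^*$ is the sum of $VeV^*\leq P$ and $VfV^*\leq Q$, so it is certain.

Let $D=Z-E$ and $E'=V'DV'^*$. Then $E'$ is orthogonal to $E$ and to $VV^*$, and $DE'D=D\sin^2s$. As $Z^\perp$ is certain, $\nu_{E^\perp}(D)=1$. Hence $\nu_{E^\perp}(E')=\sin^2s$, and $E'$ is uncertain. By \eq{null}, the state $\nu_{E'^\perp}$ vanishes on $VV^*$, and so on $VEV^*$. Therefore
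\[
c(E)\leq\nu_{E'^\perp}(E)\leq\|E-VEV^*\|.
\]
The right-hand side tends to $0$ with $s$, which contradicts $c(E)>0$.

\textbf{Step 2.} \emph{Construction of the state.}

For uncertain $E$, write $E=E_1+E_2$ and $E^\perp=G_1+G_2$ with all four parts uncertain. A model of $(E_1,E_2,G_1,G_2)$ restricts to the rigid contexts $(E_1,E_2,E^\perp)$ and $(E,G_1,G_2)$. The two splittings can be varied independently. So $E$ has the same probability in all rigid contexts of either form, and we call it $\mu(E)$. For certain $P$, put $\mu(P)=0$ if $P$ is silent, and $\mu(P)=1$ otherwise. Then $[\mu]=c$.

We claim that $\mu(P)+\mu(Q)+\mu(R)=1$ for every context $(P,Q,R)$. This is clear if the context is rigid, and by subadditivity it cannot have exactly one uncertain outcome.

If $P,Q$ are uncertain and $R$ is certain, then $R$ is silent by \eq{null}. Split $P=P_1+P_2$ into uncertain parts. A model of $(P_1,P_2,Q,R)$ has $p(R)=0$. It restricts to the rigid contexts $(P_1,P_2,P^\perp)$ and $(P_1,P_2+R,Q)$, so $p(P)=\mu(P)$ and $p(Q)=\mu(Q)$.

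If all three are certain, they are not all silent, by Step 1 and (A3). Nor can two of them, say $P$ and $Q$, contain uncertain projections $P'$ and $Q'$. A model of $(P',P-P',Q',P^\perp-Q')$ would then have $0<p(P)<1$. This proves the claim.

So $\mu$ is a finitely additive probability measure. It extends to a state with $[\mu]=c$, whose contextual entropy is therefore $F$. Any state $\omega$ with contextual entropy $F$ supplies models, so it agrees with $\mu$ on uncertain projections. On a certain projection $P$, we have $\omega(P)=1$ exactly when $P$ is not silent. Hence $\omega=\mu$, and Theorem 3 is proved.

\section{Relation to Gleason's theorem}

Let $4\leq n<\infty$, and attach a probability distribution $p_C$ to each orthonormal basis $C$. Gleason's theorem assumes that $p_C(P)$ depends only on $P$. Equivalent forms of this hypothesis are studied in \cite{Rub26}, and a version that is local in the space of contexts in \cite{MW22}. Our results allow a different weakening.

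\textbf{Corollary.} \emph{Suppose that the entropy $h(p_C(P))$ depends only on $P$, for every projection $P$. Then either every $p_C$ is deterministic, or there is a unique state $\rho$ with $h(p_C(P))=h(\tr\rho P)$ for all $C$ and all sums $P$ of its outcomes. In the second case, $p_C$ is the Born distribution of $\rho$ whenever the latter has at least three non-zero entries.}

To prove this, put $c(P)=[p_C(P)]$. The derivation of \eq{goal} used only the existence of an uncertain projection, and of distributions satisfying \eq{model} on contexts with at most four outcomes. The restrictions of the $p_C$ are such distributions. For the last claim, any two outcomes of non-zero Born probability form a rigid context with the complement of their sum.

Both exceptions are unavoidable. Entropy cannot detect a permutation of the two outcomes that support a distribution, or the position of a certain outcome. Deterministic assignments, which must be contextual by the Kochen--Specker theorem \cite{KS67}, all have entropy zero. The examples above show that the corollary fails for $n=3$, although Gleason's theorem holds there.

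\section{Summary and outlook}

In finite dimension at least $4$, a non-zero branching function on contexts is quantum as soon as it is classical on every four outcomes. The same holds for von Neumann algebras without type I summand and, with normality, for density operators on infinite-dimensional separable Hilbert spaces. Two further axioms handle the qutrit. This solves the characterisation problem of \cite{CD12}. In every finite dimension $n\geq3$, the state can then be computed from $n^2-1$ values, which is optimal.

Constantin and D\"oring also suggested that a characterisation would lead to a new proof of Gleason's theorem. Ours does not, because it uses that theorem for the conditional measures $\nu_E$. We have not treated general von Neumann algebras of type I, or non-normal states on the algebra of all bounded operators. Theorem 1 assumes exact values, and its behaviour under noise remains to be studied. For contexts fixed in advance and large $n$, it remains open whether the optimal number is $n^2$ or $n^2+1$.

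\end{document}
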